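\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ue}{{\underline e}}
\newcommand{\oee}{{\overline e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cas}{\mathbf{u}}
\DeclareMathOperator{\Ind}{Ind}

\title{Cascades and \texorpdfstring{$J$}{J}-holomorphic curves: a short proof of the correspondence}
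\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Yao's theorem that a transverse and rigid cascade, in the symplectization of a Morse-Bott contact three-manifold, glues uniquely to a holomorphic curve for the perturbed contact form. We take the rescaled heights of the levels as unknowns, and we spread each change in the length of a neck along the neck. The gluing equation then obeys $C^2$ bounds that are uniform in the perturbation, and one use of the contraction mapping principle treats all levels and all ends at once. The proof also shows that the glued curve is transversely cut out for every small value of the perturbation parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y^3$ be a closed manifold with a contact form $\lambda$ whose closed Reeb orbits foliate Morse-Bott tori. A Morse function $f$ on each circle of orbits determines perturbed forms $\lambda_\dt$. Below a fixed action, each torus leaves behind two nondegenerate orbits of $\lambda_\dt$. Theories such as embedded contact homology (ECH) count $J_\dt$-holomorphic curves in the symplectization of $\lambda_\dt$, while the curves one can find in examples are usually the $J$-holomorphic curves for $\lambda$.

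As $\dt\to0$, curves of the first kind degenerate into \emph{cascades}: levels of $J$-holomorphic curves whose ends are joined by gradient segments of $f$ \cite{Bou,BEHWZ}. Yao proved the following converse, which underlies the Morse-Bott computation of ECH in \cite{Yao2}.

\begin{theorem}[Yao \cite{Yao}]\label{intro}
Let $\cas$ be a transverse and rigid cascade of height one. For all small $\dt>0$ it glues to a rigid $J_\dt$-holomorphic curve $u_\dt$. In any sequence of $J_{\dt_k}$-holomorphic curves converging to $\cas$ with $\dt_k\to0$, all but finitely many terms are translates of $u_{\dt_k}$.
\end{theorem}

Our purpose is to give a simpler proof. The precise statement is Theorem \ref{main}.

The difficulty is one of scale. A gradient segment of time $T$ becomes a neck of length about $T/\dt$, and $T$ is one of the unknowns. A small change $\Delta T$ therefore changes the length by the huge amount $\Delta T/\dt$. The \emph{relative} change, however, is only $\Delta T/T$. We keep the neck fixed and stretch its complex structure along a definite fraction of its length. The Cauchy-Riemann equation then takes the form $\p_su+\kappa J_\dt\p_tu=0$, up to a small twisting term, with $\kappa=1+O(\Delta T)$. If we write $u$ as an exact gradient cylinder plus a remainder, the factor $1/\dt$ survives only in the $\R$-coordinate of the symplectization, on which $J_\dt$ does not depend. So the equation has derivatives bounded uniformly in $\dt$, and can be solved like an ordinary gluing problem. One integration by parts, Proposition \ref{linear}, supplies the estimate on the necks for both existence and uniqueness.

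\begin{remark}
We take only the setting and the definitions from \cite{Yao}. The results we quote are standard, and none concerns gluing along gradient lines. Besides elliptic estimates and the Fredholm theory of a fixed punctured curve, they are the exponential convergence of a fixed curve at its ends, the Conley-Zehnder indices of the perturbed orbits, the classification of planes and cylinders of zero area, and the plumbing coordinates on Deligne-Mumford space. Each is stated where it is used.
\end{remark}

\subsection{Relations to other work}

Cascades go back to Bourgeois \cite{Bou} and Frauenfelder \cite{Fra}. Correspondence theorems were proved by Bourgeois and Oancea for symplectic homology \cite{BO}, by Oh and Zhu for Floer trajectories joined by a gradient segment \cite{OZ}, and by Banyaga and Hurtubise in finite dimensions \cite{BH}. Cascades with one level are glued in the appendix to \cite{CGH}, written with Yao. For several levels in the present setting, the only proof we know is that of \cite{Yao}.

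That proof follows Hutchings and Taubes \cite{HT} in splitting the equation into a coupled system, with one equation for each level and one for each gradient cylinder. The solution over a cylinder must be differentiated in the asymptotic parameters, which produces factors of $1/\dt$. These are overcome by first gluing semi-infinite cylinders, proving exponential decay for those solutions and for their derivatives in the parameters, and pregluing a second time. Uniqueness then requires splitting a given curve into a solution of the system, by solving further boundary value problems. The present proof needs none of these steps, nor the construction of approximate right inverses.

Several of our ingredients are borrowed. From \cite{Yao} we take a pregluing that depends on the asymptotic parameters, and the normalization of vector fields on the middle circle of a neck. Exponential weights that peak inside the necks, and the plan of applying the implicit function theorem to a whole preglued curve, are in \cite{Bou,BO}. The splitting of a loop into its mean and the rest in Section \ref{behaviour} is used in \cite{HWZ,Bou,BO,Yao}. The identity in Proposition \ref{linear} is familiar from the theory of spectral flow \cite{RS95}. Rescaling time so that an unknown duration becomes a coefficient is a classical device for ordinary boundary value problems \cite{AR}. Our contribution is to apply that device to the necks, with the heights of the levels as unknowns, and to show that this removes the difficulty of scale.

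\subsection{Outline}

Sections \ref{setup} and \ref{transversality} give the definitions, state the theorem, and express transversality and rigidity as the invertibility of one operator. Section \ref{geometry} computes the equation near a torus, and Section \ref{linearization} proves the linear estimate. Section \ref{gluing} constructs $u_\dt$. Sections \ref{behaviour} and \ref{surjectivity} prove uniqueness.

\section{Morse-Bott setup and convergence to cascades}\label{setup}

We work in the setting of \cite[Section 2]{Yao}. Fix a bound on the action of all orbits considered. Below it the closed orbits form finitely many Morse-Bott tori. Near a torus of minimal period $P_0$ there are coordinates $z\in\R/P_0\Z$, $x\in\R/\Z$ and $y$ in which (see \cite{OW})
\[
\lambda=h(z,x,y)\,(dz-y\,dx),\qquad h=1\ \text{ and }\ dh=0\ \text{ on }\{y=0\}.
\]
Thus $x$ labels the orbits of the torus. Let $f(x)$ be a Morse function with one maximum and one minimum, and let $\phi^\tau$ be the flow of $f'\p_x$. Put $\lambda_\dt=e^{\dt gf}\lambda$, where $g(y)$ is a cutoff equal to $1$ near each torus. Let $M=\R\times Y$, with $\R$-coordinate $a$. The translate of a map $u$ by $c\in\R$ is written $u+c\,\p_a$.

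\begin{convention}
The almost complex structure $J=J_0$ is $\lambda$-compatible, with $J\p_x=\p_y$ on the tori. The structures $J_\dt$ are $\lambda_\dt$-compatible and tend to $J$ in $C^\infty$. We shrink the coordinate neighborhoods so that on them $g=1$ and $J_\dt=J$ on $\ker\lambda$. We give $M$ a product metric that is Euclidean in these coordinates. On a cylinder associated with an orbit of period $P$, the circle $S^1$ is $\R/P\Z$. Constants $C$ never depend on $\dt$ or on the length of a cylinder. We fix a smooth cutoff $\beta$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.
\end{convention}

Unbranched covers of orbit cylinders are also called trivial cylinders.

\begin{definition}
A \textbf{cascade of height one} $\cas$ consists of the following data.
\begin{itemize}
\item Finite energy $J$-holomorphic curves $u^1,\dots,u^n$, the levels, listed from top to bottom. They may be disconnected, and none consists only of trivial cylinders.
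\item Finite flow times $T_1,\dots,T_{n-1}$.
\item A pairing of the positive ends of $u^{i+1}$ with the negative ends of $u^i$. Paired ends lie over the same torus with the same multiplicity, at positions $x$ and $\phi^{T_i}(x)$ respectively.
\item For each pair, a \textbf{matching}: an identification of the two circles at infinity that preserves $z$.
\end{itemize}
Its asymptotics are obtained by applying $\phi^{+\infty}$ to the positive ends of $u^1$ and $\phi^{-\infty}$ to the negative ends of $u^n$.
\end{definition}

The domain of $\cas$ is the nodal surface formed by the domains of the levels and one cylinder for each flow segment. The matchings decorate its nodes.

\begin{definition}\label{convergence}
Let $\dt_k\to0$. A sequence of $J_{\dt_k}$-holomorphic curves $u_k$ \textbf{converges} to $\cas$ if:
\begin{enumerate}
\item the $u_k$ have the asymptotics of $\cas$;
\item after adding marked points, their domains converge to that of $\cas$ as decorated nodal surfaces \cite[Section 4]{BEHWZ};
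\item on each nontrivial component of $\cas$, the $u_k$, pulled back by the diffeomorphisms in (2) and suitably translated, converge to that component in $C^\infty_{loc}$.
\end{enumerate}
\end{definition}

The convergence of \cite[Section 11.2]{BEHWZ} and \cite[Appendix A]{Yao} includes these conditions, so our uniqueness statement applies to it.

\section{Transversality}\label{transversality}

In this section we state the hypothesis and the theorem, and then put the hypothesis in the form we use.

An end is called \emph{fixed} or \emph{free} according to whether its orbit is prescribed or may move in its torus. The Fredholm index of a $J$-holomorphic curve is \cite{Bou,Wen10}
\begin{equation}\label{index}
\Ind(u)=-\chi+2c_1+\sum_{+}\mu-\sum_{-}\mu+\tfrac12\#\{\text{free ends}\}-\tfrac12\#\{\text{fixed ends}\},
\end{equation}
where the sums run over positive and negative ends and $\mu$ is the Robbin-Salamon index. The orbits of $\lambda_\dt$ at the maximum and the minimum of $f$ have Conley-Zehnder indices $\mu+\frac12$ and $\mu-\frac12$ respectively \cite[Lemma 2.4]{Bou}.

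\begin{definition}[{\cite[Definition 3.4]{Yao}}]\label{rigid}
A cascade of height one is \textbf{transverse and rigid} if the following hold.
\begin{enumerate}
\item All $T_i$ are positive, and every nontrivial component is somewhere injective.
\item If an end of a nontrivial component lies over a critical point of $f$, then either it is a positive end over the minimum, continued through all higher levels by trivial cylinders, or it is a negative end over the maximum, continued likewise through all lower levels. We declare these ends fixed, discard the trivial cylinders over critical points, and declare all other ends free.
\item With these constraints each level is Fredholm regular, so it lies in a manifold $\cM(u^i)$ of dimension $\Ind(u^i)$.
\item The equations $x'=\phi^{T_i}(x)$, one for each pair of ends, are transverse at $\cas$ on $\prod_i\cM(u^i)\times\R^{n-1}$. Their solution set has dimension $n$, that is, dimension zero modulo translation of the levels.
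\end{enumerate}
\end{definition}

Yao also asks that the ends between two levels lie over distinct orbits; we do not need this. A chain of trivial cylinders that runs through all levels over a critical point may be ignored. It gives a regular $J_\dt$-holomorphic trivial cylinder of index zero, and any cylinder with the same asymptotics has zero area and is therefore the same one.

\begin{theorem}\label{main}
Let $\cas$ be a transverse and rigid cascade of height one. For every sufficiently small $\dt>0$ there is a $J_\dt$-holomorphic curve $u_\dt$ with the following properties.
\begin{enumerate}
\item The curves $u_\dt$ converge to $\cas$ as $\dt\to0$. In particular, free positive ends and fixed negative ends of the cascade give ends at the maximum of $f$, while fixed positive ends and free negative ends give ends at the minimum.
\item The curve $u_\dt$ has Fredholm index one and is Fredholm regular.
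\item If $\dt_k\to0$ and $J_{\dt_k}$-holomorphic curves $u_k$ converge to $\cas$, then for large $k$ the curve $u_k$ equals $u_{\dt_k}$ up to reparametrization and translation.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3.5]{Yao} with the addition of regularity, which is indicated there only for generic $\dt$ along a generic path $J_\dt$.

\subsection{Removing the trivial cylinders}

A free trivial cylinder contributes one variable to Definition \ref{rigid}(4), its position $x$. Solving an adjacent equation for this variable changes neither the solution set nor transversality. After doing so wherever possible, we are left with a graph whose vertices are the nontrivial components. Each \emph{edge} $e$ joins a positive puncture $\ue$ to a negative puncture $\oee$ on a higher level. Let $E$ be the set of edges, and call the remaining punctures \emph{outer}.

Define the \emph{heights} of the levels by $H_n=0$ and $H_i-H_{i+1}=T_i$. For a puncture $\nu$, let $H_\nu$ be the height of its level and $x_\nu$ the position of its orbit. The remaining equations are
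\begin{equation}\label{match0}
x_\oee=\phi^{H_\oee-H_\ue}(x_\ue),\qquad e\in E.
\end{equation}
By Definition \ref{rigid}(2), $x_\ue$ is not a critical point of $f$.

\begin{lemma}\label{graph}
Each level has exactly one nontrivial component, and the translations of these components span the tangent space of the solution set. The graph is connected, and no chain of free trivial cylinders runs through all levels.
\end{lemma}
\begin{proof}
The tangent space has dimension $n$. It contains the translations of the nontrivial components, which are independent because such a component is not everywhere tangent to $\p_a$. Every level has such a component, and the first sentence follows. A free chain through all levels would give one more tangent vector. So would a connected component of the graph that misses level $n$, since all its heights could be varied by the same amount.
\end{proof}

From now on $u^i:\dot\Sigma_i\to M$ denotes the nontrivial component of level $i$.

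\subsection{The linearized operator of the cascade}\label{operator}

At each puncture $\nu$ choose a conformal end $(s,t)\in\pm[0,\infty)\times S^1$ that is mapped well inside the coordinate neighborhood of its torus. The complement of the ends is the \emph{core}. Finite energy curves converge exponentially at Morse-Bott ends \cite{HWZ,Bou}. So, for a suitable origin of $t$ and all small $\sigma>0$, in the coordinates $(a,z,x,y)$ we have
\begin{equation}\label{tail}
u^i=(s+\alpha^0_\nu,\ t,\ x^0_\nu,\ 0)+\rho_\nu,\qquad |\nabla^m\rho_\nu|\le C_me^{-3\sigma|s|}.
\end{equation}
We choose the origins of $t$ so that the composite of the matchings along each edge identifies $t$ with $t$. We fix $\sigma$ so small that \eqref{tail} and \eqref{gap} below hold.

Since $u^i$ has positive $d\lambda$-area, its projection to $Y$ is an immersion on an open subset of the core. Mark a finite set $Q_i$ of points there, enough to make the marked domain stable and without automorphisms. For $q\in Q_i$ choose a short geodesic arc $\Gamma_q\subset Y$ that meets this projection transversely at $q$. Single out $q_i\in Q_i$, and translate $u^i$ so that $a(u^i(q_i))=0$. Let $j_b$, for $b$ near $0$, be a Teichm\"uller slice for the marked punctured domains. We take it to be given by smooth Beltrami differentials that depend linearly on $b$ and are supported in the cores, away from the marked points.

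Let $p$ denote the following finite list of parameters:
\begin{itemize}
\item $b$ and the heights $H_1,\dots,H_{n-1}$;
\item two real numbers $\alpha_\nu,\vt_\nu$ for every puncture $\nu$;
\item the position $x_\nu$ for every puncture $\nu=\ue$ and every free outer puncture.
\end{itemize}
The cascade gives a value $p^0$, with $b=0$ and $\vt_\nu=0$, and $p$ will stay near $p^0$. At a fixed puncture put $x_\nu=x_\nu^0$. For now, define $x_\oee$ by \eqref{match0}. Write $c_\nu=(\alpha_\nu,\vt_\nu,x_\nu)$, and regard its variation $\dot c_\nu$ as a constant vector in the span of $\p_a,\p_z,\p_x$.

Let $\cX_0$ be the space of $W^{2,2}$ vector fields $\eta$ along the $u^i$, with weight $e^{\sigma|s|}$ on the ends, such that
\begin{equation}\label{marks}
\eta(q)\in T(\R\times\Gamma_q)\quad(q\in Q_i),\qquad da(\eta(q_i))=0 .
\end{equation}
Let $\cY_0$ be the space of $W^{1,2}$ antilinear one-forms with the same weight. Write $\bar\p u=du+J\circ du\circ j$, and let $D_{u^i}$ be its linearization in $u$. For $\eta\in\cX_0$ and a variation $\dot p$, define an element of $\cY_0$ by
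\[
D_0(\dot p,\eta)=D_{u^i}\Big(\eta+\sum_\nu\beta(|s|)\,\dot c_\nu\Big)+J\circ du^i\circ \p_{\dot b}j_b\qquad\text{on }\dot\Sigma_i .
\]

\begin{lemma}\label{D0}
The operator $D_0$ is an isomorphism.
\end{lemma}
\begin{proof}
First treat the $x_\oee$ as independent, and drop the conditions $da(\eta(q_i))=0$. Regularity of the levels says that the resulting operator is onto, with kernel the tangent space of $\prod_i\cM(u^i)\times\R^{n-1}$ \cite[Section 3]{Wen10}. This is independent of the Sobolev exponents and of the small weight. It is also unaffected by the marked points, each of which adds two parameters and a transverse condition of codimension two.

The linearization of \eqref{match0} is onto when restricted to this kernel. Imposing it therefore keeps the operator onto and, by Lemma \ref{graph}, cuts the kernel down to the span of the $n$ translations. The $n$ functionals $da(\eta(q_i))$ are coordinates on that span. Setting them to zero keeps the operator onto and removes the kernel.
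\end{proof}

\section{Differential geometry}\label{geometry}

In this section we compute the Cauchy-Riemann equation near a torus. There $\lambda_\dt=e^F(dz-y\,dx)$ with $F=\log h+\dt f$. Its Reeb field is $e^{-F}(\p_z+W)$, where
\[
W=F_y(\p_x+y\p_z)-(F_x+yF_z)\p_y\in\ker\lambda .
\]
Since $J_\dt$ sends the Reeb field to $-\p_a$, we get $-J_\dt\p_z=e^F\p_a+JW$. On $\{y=0\}$ the structure $J$ is the constant matrix $I$ with $I\p_a=\p_z$ and $I\p_x=\p_y$. Hence
\begin{equation}\label{Jz}
\begin{aligned}
-J_\dt\p_z&=X_\dt(x):=e^{\dt f(x)}\p_a+\dt f'(x)\p_x\qquad\text{on }\{y=0\},\\
-J\p_z&=\p_a+y\,h_{yy}(z,x,0)\,\p_y+O(y^2).
\end{aligned}
\end{equation}
By the first line, for each $c=(\alpha,\vt,x)$ the \emph{gradient cylinder}
\begin{equation}\label{cyl}
v_{\dt,c}(s,t)=\Big(\alpha+\int_0^se^{\dt f(\phi^{\dt s'}(x))}ds',\ \ t+\vt,\ \ \phi^{\dt s}(x),\ \ 0\Big)
\end{equation}
is $J_\dt$-holomorphic. For $\dt=0$ it is a trivial cylinder.

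Define self-adjoint operators on $L^2(S^1,\R^4)$ by
\[
A_{\vt,x}\,\xi=-I\xi_t+h_{yy}(t+\vt,x,0)\,\xi^y\,\p_y .
\]
Taylor's formula and \eqref{Jz} give, at a point $o=(a,t+\vt,x,0)$,
\begin{equation}\label{expand}
-J_\dt(o+\xi)(\p_z+\xi_t)=X_\dt(x)+A_{\vt,x}\,\xi+E_1\xi+E_2\xi_t .
\end{equation}
Here $E_1,E_2$ are smooth matrix functions of $(\dt,t+\vt,x,\xi)$ of size $O(\dt+|\xi|)$.

The equation $A_{\vt,x}\xi=0$ says that $\xi^a,\xi^z,\xi^y$ are constant and $\xi^x_t=h_{yy}\xi^y$. In the components $x,y$ this is the linearized Reeb flow, so the Morse-Bott condition forces $\xi^y=0$. The kernel is thus the span of the constant fields $\p_a,\p_z,\p_x$, for every $(\vt,x)$. Let $\Pi$ be the orthogonal projection onto it; it takes the means of the first three components. Since $(\vt,x)$ ranges over a compact set, for small $\sigma$ we have
\begin{equation}\label{gap}
\|A_{\vt,x}\xi\|^2\ge(12\sigma)^2\big(\|\xi\|^2+\|\xi_t\|^2\big)\qquad\text{whenever }\Pi\xi=0 .
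\end{equation}

\section{Linearization over gradient cylinders}\label{linearization}

In this section we prove the estimate on long cylinders. A \emph{neck} is a cylinder $Z=[s_0,s_1]\times S^1$ or a half-infinite cylinder. We write $r=r(s)$ for the distance to $\p Z$. If $Z$ is compact, $s_*$ denotes the midpoint of $[s_0,s_1]$. Norms in this section are $L^2(Z)$ norms.

\begin{proposition}\label{linear}
There are $\ep_0,C>0$, independent of the neck $Z$, with the following property. Let $w=e^{\sigma' r}$, where $\sigma'$ is $\sigma$ or $3\sigma$. Let $A(s)=A_{\vt(s),x(s)}$ with $|\vt'|+|x'|\le\ep_0$. Suppose that $w\xi\in W^{1,2}(Z,\R^4)$, that $\xi$ vanishes near $\p Z$, and that $\Pi\xi(s_*)=0$ if $Z$ is compact. Then
\[
\|w\xi\|+\|w\xi_t\|\le C\,\|w(\xi_s-A\xi-\cE)\|
\]
for every $\cE$ with $\|w\cE\|\le\ep_0(\|w\xi\|+\|w\xi_t\|)$.
\end{proposition}
\begin{proof}
It suffices to treat $\cE=0$, since $\cE$ can then be absorbed by decreasing $\ep_0$. By density we may take $\xi$ smooth with compact support. The projection $\Pi$ commutes with $\p_s$ and $A$, so we may treat its image and its kernel separately.

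\textbf{Step 1.} Suppose $\Pi\xi=\xi$. Then $A\xi=0$ and $\xi_t=0$. On each half of $Z$, or on all of $Z$ if it is half-infinite,
\[
\p_s(w^2|\xi|^2)=\pm2\sigma'w^2|\xi|^2+2w^2\langle\xi,\xi_s\rangle
\]
with a constant sign. The left side integrates to zero there. Hence $\sigma'\|w\xi\|\le\|w\xi_s\|$.

\textbf{Step 2.} Suppose $\Pi\xi=0$, and put $\zeta=w\xi$. Integrating $\p_s\langle\zeta,A\zeta\rangle=2\langle\zeta_s,A\zeta\rangle+\langle\zeta,A'\zeta\rangle$ gives
\[
\|\zeta_s-A\zeta\|^2=\|\zeta_s\|^2+\|A\zeta\|^2+\langle\zeta,A'\zeta\rangle_{L^2(Z)}\ \ge\ (6\sigma)^2\big(\|\zeta\|^2+\|\zeta_t\|^2\big).
\]
The inequality holds for small $\ep_0$ by \eqref{gap}, because $A'$ is multiplication by a matrix of size $O(\ep_0)$. Finally, $w(\xi_s-A\xi)$ differs from $\zeta_s-A\zeta$ by $(w'/w)\zeta$, whose norm is at most $3\sigma\|\zeta\|$.
\end{proof}

\section{Gluing multiple-level cascades}\label{gluing}

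In this section we construct $u_\dt$ and prove parts (1) and (2) of Theorem \ref{main}. Level $i$ will be placed at $a=H_i/\dt$.

\subsection{Setup and pregluing}

Given $b$, lengths $\ell_e>0$ and angles $\theta_e\in S^1$, let $\Sigma(b,\ell,\theta)$ be the following Riemann surface. Take the cores with the complex structure $j_b$, and keep the outer ends. Replace the two ends of each edge $e$ by one cylinder $[0,\ell_e]\times S^1$, on which $(s,t)$ are the coordinates of the end $\ue$ and $(s-\ell_e,t-\theta_e)$ are those of $\oee$. These cylinders and the outer ends are the necks of the surface. We put $r=0$ on the cores, and $K_R=\{r\le R\}$.

The neck next to $\nu$ should follow the gradient cylinder $v_{\dt,c_\nu}+\dt^{-1}H_\nu\p_a$. On an edge the two prescriptions must agree:
\begin{equation}\label{agree}
v_{\dt,c_\ue}(s,t)+\dt^{-1}H_\ue\,\p_a=v_{\dt,c_\oee}(s-\ell_e,t-\theta_e)+\dt^{-1}H_\oee\,\p_a .
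\end{equation}
Put $\tau_e=\dt\ell_e$. By \eqref{cyl}, this is equivalent to the following equations, the first read modulo $P_0$:
\begin{equation}\label{match}
\theta_e=\vt_\oee-\vt_\ue,\qquad x_\oee=\phi^{\tau_e}(x_\ue),\qquad
\int_0^{\tau_e}e^{\dt f(\phi^\tau(x_\ue))}\,d\tau=H_\oee-H_\ue+\dt(\alpha_\oee-\alpha_\ue).
\end{equation}
We use \eqref{match} to \emph{define} $\theta_e$, $\tau_e$ and $x_\oee$ as functions of $(\dt,p)$. The integrand is positive, so $\tau_e$ is uniquely determined. All three functions are smooth up to and including $\dt=0$. There $\tau_e=H_\oee-H_\ue>0$, and we recover \eqref{match0}.

Define a map $\tilde U_p:\Sigma(b,\ell,\theta)\to M$ as follows. On the $i$th core it is $u^i+\dt^{-1}H_i\p_a$. On an outer end $\nu$ of $u^i$, or on the half of a compact neck next to a puncture $\nu$ of $u^i$, it is given in the coordinates of that end by
\begin{equation}\label{preglue}
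\tilde U_p=u^i+\dt^{-1}H_i\,\p_a+\beta(|s|)\big(v_{\dt,c_\nu}-v_{0,c^0_\nu}\big)-\beta\big(|s|-\dt^{-1/2}\big)\rho_\nu .
\end{equation}
For $|s|\ge\dt^{-1/2}+1$ this is exactly the gradient cylinder, so the halves fit together by \eqref{agree}.

We now pull everything back to one surface. Let $\tau^0_e=\tau_e(\dt,p^0)$, $\ell^0_e=\tau_e^0/\dt$ and $\Sigma_\dt=\Sigma(0,\ell^0,0)$. Fix a smooth nondecreasing function $\varsigma$, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$, with $\varsigma(\frac12)=\frac12$. Define $\psi_p:\Sigma_\dt\to\Sigma(b,\ell,\theta)$ to be the identity on the cores and the outer ends, and
\[
\psi_p(s,t)=(s,t)+\varsigma(s/\ell^0_e)\,\big(\ell_e-\ell^0_e,\ \theta_e\big)
\]
on the neck of $e$. On the first and last quarters of that neck, $\psi_p$ is the identity in the coordinates of the adjacent end. We have $d\psi_p(\p_s)=\kappa\p_s+\omega\p_t$, where
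\begin{equation}\label{kappa}
\kappa=1+\Big(\frac{\tau_e}{\tau^0_e}-1\Big)\varsigma'(s/\ell^0_e),\qquad \omega=\frac{\theta_e}{\ell^0_e}\,\varsigma'(s/\ell^0_e).
\end{equation}
On the outer ends put $\kappa=1$ and $\omega=0$. We keep $p$ in a fixed ball about $p^0$ on which $\kappa\ge\frac23$, so that $\psi_p$ is a diffeomorphism. Let $U_p=\tilde U_p\circ\psi_p$, and let $j_p$ be the pulled back complex structure. On the necks, $j_p(\p_s-\omega\p_t)=\kappa\p_t$.

\subsection{Deforming the pregluing}

Give $\Sigma_\dt$ the weight $w=e^{\sigma r}$. Let $\cX_\dt$ be the space of weighted $W^{2,2}$ vector fields $\eta$ along $U_{p^0}$ that satisfy \eqref{marks}, and satisfy $\Pi\eta(s_*)=0$ on each compact neck. Using translation over the cores and the coordinates over the necks, we regard $\eta$ as a vector field along every $U_p$. Define
\[
\cF_\dt(p,\eta)=\bar\p_{j_p,J_\dt}\big(\exp_{U_p}\eta\big).
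\]
As usual we read this form in a fixed bundle. Over the cores we transport it back to $u^i$ and project onto the $(j_0,J)$-antilinear forms. Over the necks we evaluate it on $\p_s-\omega\p_t$ and use the coordinates on $M$. On the collars $0\le r\le1$ we interpolate between these two identifications, which agree when $\dt=0$, $p=p^0$ and $\eta=0$. Let $\cY_\dt$ be the space of weighted $W^{1,2}$ sections of the fixed bundle.

We need two descriptions of $\cF_\dt$.

\emph{Near the cores.} Fix $R$. For small $\dt$, the map $\psi_p$ is the identity on $K_R$, and the last term of \eqref{preglue} vanishes there. The translation $\dt^{-1}H_i\p_a$ has no effect on $\cF_\dt$. Hence:
\begin{itemize}
\item[$(*)$] On $K_R$, $\cF_\dt$ is a first order differential operator whose coefficients converge in $C^\infty$, jointly in all variables including $p$, as $\dt\to0$. The limit vanishes at $(p^0,0)$, and its derivative there is $D_0$.
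\end{itemize}

\emph{On the necks.} Where $r\ge1$ we have $U_p=V+\rho$. Here $V$ is the gradient cylinder composed with $\psi_p$, and $\rho$ consists of the truncated terms $\rho_\nu$. The field $\rho$ does not depend on $p$, and it is $O(e^{-3\sigma r})$ with all derivatives. The map $V$ is $(j_p,J_\dt)$-holomorphic and $V_t=\p_z$. So, with $\xi=\rho+\eta$, formula \eqref{expand} gives
\begin{equation}\label{neck}
\cF_\dt(p,\eta)=\xi_s-\omega\,\xi_t-\kappa\,\big(A\xi+E_1\xi+E_2\xi_t\big).
\end{equation}
The terms $A,E_1,E_2$ depend on $V$ only through its components $z=t+\vt(s)$ and $x=x(s)$. On the neck of $e$ these are given by
\begin{equation}\label{slow}
\vt(s)=\vt_\ue+\theta_e\,\varsigma(s/\ell^0_e),\qquad
x(s)=\phi^{\,\dt s+(\tau_e-\tau^0_e)\varsigma(s/\ell_e^0)}(x_\ue).
\end{equation}
The flow time in \eqref{slow} is bounded. Therefore \emph{all derivatives of the functions \eqref{kappa} and \eqref{slow} with respect to $(p,s)$ are bounded independently of $\dt$.} The same is true on an outer end, where $\vt(s)=\vt_\nu$ and $x(s)=\phi^{\dt s}(x_\nu)$. Indeed, at a fixed end $x(s)$ is constant. At a free end $x_\nu$ stays in a compact part of the basin of a nondegenerate critical point that attracts in the direction of the end.

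\begin{proposition}\label{estimates}
There are $\ep_1,C>0$ such that the following hold for all small $\dt>0$.
\begin{enumerate}
\item On the ball of radius $\ep_1$ about $(p^0,0)$, the map $\cF_\dt$ is smooth with values in $\cY_\dt$, and its first and second derivatives are bounded by $C$.
\item $\|\cF_\dt(p^0,0)\|\to0$ as $\dt\to0$.
\item $D_\dt:=d\cF_\dt(p^0,0)$ is invertible, and $\|D_\dt^{-1}\|\le C$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1: proof of (1).} In dimension two, $W^{2,2}$ embeds in $C^0$, is preserved by composition with smooth functions, and acts by multiplication on $W^{1,2}$. On $K_1$ the claim therefore follows from $(*)$.

On an annulus of length one in a neck, \eqref{neck} is a smooth map of $(p,\xi)$ into $W^{1,2}$, with uniformly bounded derivatives. It vanishes at $\xi=0$ for every $p$, and so do its $p$-derivatives. Hence each term of its first or second derivative is bounded by a product of local norms that includes the $W^{2,2}$ norm of $\xi$ or of a variation of $\eta$. Put the weight on that factor, and bound the other factors by global norms, using $w\ge1$. Now square and sum over the annuli, noting that $\rho$ has bounded weighted norm.

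\textbf{Step 2: proof of (2).} By \eqref{neck}, $\cF_\dt(p^0,0)$ and its first derivatives are $O(e^{-3\sigma r})$. So its weighted norm outside $K_R$ is $O(e^{-2\sigma R})$. On $K_R$ it tends to zero by $(*)$.

\textbf{Step 3: a lower bound for $D_\dt$.} Write $D'_\dt\eta=D_\dt(0,\eta)$. At $p^0$ we have $\kappa=1$, $\omega=0$, $\vt(s)=0$ and $|x'(s)|\le C\dt$. By \eqref{neck},
\[
D'_\dt\eta=\eta_s-A\eta-\cE,\qquad |\cE|\le C(\dt+e^{-3\sigma r})(|\eta|+|\eta_t|)\qquad\text{where }r\ge1 .
\]
Fix $R$ large. For small $\dt$, Proposition \ref{linear} applies to $\beta(r-R)\eta$ on every neck, and gives
\[
\|w\eta\|_{L^2}\le C\big(\|wD'_\dt\eta\|_{L^2}+\|\eta\|_{L^2(K_{R+1})}\big).
\]
Summing the interior elliptic estimates over the cores and over annuli of length one gives $\|\eta\|\le C(\|D'_\dt\eta\|+\|w\eta\|_{L^2})$. Together with (1), we obtain
\begin{equation}\label{semi}
\|\eta\|\le C\big(\|D_\dt(\dot p,\eta)\|+|\dot p|+\|\eta\|_{L^2(K_{R+1})}\big).
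\end{equation}

We claim that $|\dot p|+\|\eta\|\le C\|D_\dt(\dot p,\eta)\|$ for small $\dt$. Otherwise there are $\dt_k\to0$ and unit vectors $(\dot p_k,\eta_k)$ with $D_{\dt_k}(\dot p_k,\eta_k)\to0$. Pass to a subsequence such that $\dot p_k\to\dot p$, and such that $\eta_k\to\eta$ on compact subsets of the $\dot\Sigma_i$, weakly in $W^{2,2}$ and uniformly. Then $\eta\in\cX_0$, and $D_0(\dot p,\eta)=0$ by $(*)$. Lemma \ref{D0} gives $(\dot p,\eta)=0$. Now \eqref{semi} shows that $(\dot p_k,\eta_k)\to0$, a contradiction.

\textbf{Step 4: the index.} It remains to show that $D_\dt$ is Fredholm of index zero. We use the Riemann-Roch theorem for punctured surfaces \cite{Sch}, \cite[Lecture 5]{Wen16}. A Cauchy-Riemann operator on a bundle of complex rank two, with weight $e^{\sigma|s|}$ on the ends, is Fredholm when the shifted asymptotic operators $A_\nu\pm\sigma$ are nondegenerate. Its index is
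\[
2\chi+2c_1+\sum_+\mu_{CZ}(A_\nu+\sigma)-\sum_-\mu_{CZ}(A_\nu-\sigma).
\]
Apply this to $D'_\dt$ and to $\bigoplus_iD_{u^i}$, acting on vector fields without constraints. The weight on a compact neck does not affect the index, and $\chi$ and $c_1$ are additive. By \eqref{gap}, the numbers $\mu_{CZ}(A_{\vt,x}\pm\sigma)$ are independent of $(\vt,x)$ and survive perturbations of size $O(\dt)$. So the outer ends contribute equally to the two indices. Each edge contributes $\mu_{CZ}(A+\sigma)-\mu_{CZ}(A-\sigma)=-\dim\ker A=-3$ to the index of $\bigoplus_iD_{u^i}$, and nothing to that of $D'_\dt$. The first index is thus smaller by $3|E|$.

The conditions $\Pi\eta(s_*)=0$ remove exactly $3|E|$ dimensions. The parameters $p$ and the conditions \eqref{marks} are common to $D_\dt$ and $D_0$. Hence $D_\dt$ has the index of $D_0$, which is zero.
\end{proof}

\subsection{Solving the equation}\label{solving}

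Put $\ep_2=\min(\ep_1/2,\,1/(2C^2))$, with the constants of Proposition \ref{estimates}. Let $\mathcal B_\dt$ be the closed ball of radius $\ep_2$ about $(p^0,0)$. On $\mathcal B_\dt$ the map $\mathrm{id}-D_\dt^{-1}\cF_\dt$ has derivative of norm at most $\frac12$, and it moves the center by a distance that tends to zero. For small $\dt$ it is therefore a contraction of $\mathcal B_\dt$. This proves:

\begin{proposition}\label{zero}
For small $\dt>0$, the map $\cF_\dt$ has exactly one zero $(p_\dt,\eta_\dt)$ in $\mathcal B_\dt$. The derivative of $\cF_\dt$ at this zero is invertible, and $|p_\dt-p^0|+\|\eta_\dt\|\to0$ as $\dt\to0$.
\end{proposition}

Define $u_\dt=\exp_{U_{p_\dt}}\eta_\dt$. It is $J_\dt$-holomorphic, and smooth by elliptic regularity.

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
On each neck $u_\dt$ differs from a gradient cylinder by $O(e^{-\sigma r})$. On the outer ends this gives the stated asymptotics. The domain is $\Sigma(b,\ell,\theta)$ with $b\to0$, $\ell_e\to\infty$ and $\theta_e\to0$, and $u_\dt-\dt^{-1}H_i\p_a\to u^i$ in $C^\infty_{loc}(\dot\Sigma_i)$. Since $p_\dt\to p^0$, the necks follow the flow segments of $\cas$. Where a neck crosses $a=H_i/\dt$, it converges to the corresponding trivial cylinder of level $i$. This proves (1).

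Compare the index of $u_\dt$ with the sum of the indices \eqref{index}. An outer end contributes the same amount to both, by the formula for the Conley-Zehnder indices. The two free ends of an edge contribute $1$ to the sum and nothing to the index of $u_\dt$. Thus $u_\dt$ has index $\sum_i\Ind(u^i)-|E|$. Counting the dimension of the solution set of \eqref{match0} gives $\sum_i\Ind(u^i)+(n-1)-|E|=n$. So the index is one.

Finally, $d\cF_\dt(p_\dt,\eta_\dt)$ is onto. Up to the identification of bundles, each of its values is the usual linearization of $\bar\p$ at $u_\dt$, applied to a compactly supported variation of the complex structure and to a vector field. By \eqref{cyl}, on each outer end this vector field is a constant combination of $\p_a$ and $\p_z$ plus an exponentially decaying term. It therefore lies in the usual domain for a curve with nondegenerate ends, taken with a small weight depending on $\dt$. So the image of the usual Fredholm operator of $u_\dt$ contains all smooth compactly supported forms. Being closed, the image is everything.
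\end{proof}

\section{Behaviour of holomorphic curves near Morse-Bott tori}\label{behaviour}

In this section we show that a neck which is locally close to trivial cylinders is exponentially close to a single gradient cylinder.

\begin{proposition}\label{decay}
There are $\ep_3>0$ and constants $C_m$ with the following property. Let $0\le\dt\le\ep_3$, let $Z$ be a neck of length at least $6$, and let $u:Z\to M$ be $J_\dt$-holomorphic. Suppose that on each annulus $[s,s+1]\times S^1\subset Z$, the map $u$ is $\ep_3$-close in $C^1$ to some trivial cylinder $v_{0,c}$ over a given torus. Then there is a gradient cylinder $v$ such that
\[
|\nabla^m(u-v)|\le C_me^{-3\sigma r}\qquad\text{where }r\ge3 .
\]
If $Z$ is compact, we may also require $\Pi(u-v)(s_*)=0$.
\end{proposition}
\begin{proof}
Assume first that $Z=[0,\ell]\times S^1$, and put $w=e^{3\sigma r}$.

\textbf{Step 1: the oscillating part.} Write $u=(a(s),t+\vt(s),x(s),0)+\zeta$ with $\Pi\zeta=0$, and let $\bar u=(a,\vt,x)$, lifted to $\R^3$. The quantities $\zeta$, $\zeta_t$, $\vt'$ and $x'$ are $O(\ep_3)$. By \eqref{expand}, the equation $u_s=-J_\dt(u)u_t$ splits into
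\[
\bar u'=X_\dt(x)+\Pi\cE,\qquad \zeta_s=A\zeta+(1-\Pi)\cE,\qquad\text{where }\ |\cE|\le C\ep_3(|\zeta|+|\zeta_t|).
\]
For small $\ep_3$, Proposition \ref{linear} applies to $\beta(r)\zeta$, with error term $\beta(r)(1-\Pi)\cE$. The right side of its estimate is then $C\|w\beta'(r)\zeta\|_{L^2}$, which is bounded. Hence
\[
\|w\zeta\|_{L^2}+\|w\zeta_t\|_{L^2}+\|w\Pi\cE\|_{L^2}\le C .
\]

\textbf{Step 2: the mean.} Let $\bar v$ be the integral curve of $X_\dt$ with $\bar v(s_*)=\bar u(s_*)$, and let $v$ be the corresponding gradient cylinder. The Lipschitz constant of $X_\dt$ is $O(\dt)$, so we may assume it is at most $\sigma$. For $s\le s_*$, the inequalities of Gronwall and Cauchy-Schwarz give
\[
|\bar u(s)-\bar v(s)|\le\int_s^{s_*}e^{\sigma(s'-s)}|\Pi\cE(s')|\,ds'\le Ce^{-3\sigma s}.
\]
The other half is symmetric. So $\xi=u-v$ has $L^2$ norm $O(e^{-3\sigma r})$ on each annulus of length one, and $\Pi\xi(s_*)=0$.

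\textbf{Step 3: derivatives.} Subtracting the equations of $u$ and $v$ gives the linear equation
\[
\xi_s+J_\dt(u)\xi_t+\Big(\int_0^1dJ_\dt(v+\tau\xi)[\xi]\,d\tau\Big)\p_z=0 .
\]
Since $du$ is bounded, all derivatives of $u$ are bounded where $r\ge1$. So are those of the coefficients of this equation. Interior elliptic estimates now give the claim.

\textbf{Step 4: half-infinite necks.} If $Z=[0,\infty)\times S^1$, apply the compact case to $[0,N]\times S^1$. The resulting cylinders $v_N$ stay within bounded distance of $u$ at $s=3$, so a subsequence converges as $N\to\infty$. The estimate passes to the limit. Negative half-cylinders are treated in the same way.
\end{proof}

\section{Surjectivity of gluing}\label{surjectivity}

In this section we prove part (3) of Theorem \ref{main}. Let $u_k$ converge to $\cas$. We show that for large $k$ a translate of $u_k$ is represented by a point of $\mathcal B_{\dt_k}$. We often drop the index $k$ from $\dt_k$ and from parameters.

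\subsection{The domains}

Let $\Sigma$ be the stable nodal curve obtained from the marked domains of the $u^i$ by joining $\ue$ to $\oee$ for every edge. Decorate its nodes by identifying $t$ with $t$. It has no automorphisms. We use the standard local description of Deligne-Mumford space; see \cite{HK,Wol} for the coordinates and \cite{RS06} for the comparison with convergence of surfaces.

\begin{theorem}[Plumbing coordinates]\label{plumbing}
Let $P_e$ be the period belonging to the edge $e$. The parameters $b$ and $\exp\big({-2\pi}(\ell_e+\sqrt{-1}\,\theta_e)/P_e\big)$ are local coordinates on Deligne-Mumford space at $\Sigma$, and the plumbed surfaces form the universal family. Thus, if smooth marked surfaces converge to the decorated surface $\Sigma$, they are eventually isomorphic to surfaces $\Sigma(b,\ell,\theta)$ with $b\to0$, $\ell_e\to\infty$ and $\theta_e\to0$. Under these isomorphisms, the diffeomorphisms that define the convergence tend to the identity in $C^\infty_{loc}$ on each $\dot\Sigma_i$.
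\end{theorem}

By transversality and Definition \ref{convergence}(3), each $q\in Q_i$ is the limit of points that $u_k$ maps into $\R\times\Gamma_q$. Mark these points, and forget the auxiliary marked points of Definition \ref{convergence}(2). This contracts the cylinders in the limit domain and composes their matchings, so the domains now converge to $\Sigma$. By Theorem \ref{plumbing} we may regard $u_k$ as defined on $\Sigma(b,\ell,\theta)$, with $u_k(q)\in\R\times\Gamma_q$.

Put $H_i=\dt\,a(u_k(q_i))$, and translate $u_k$ so that $H_n=0$. Then
\begin{equation}\label{local}
u_k-\dt^{-1}H_i\,\p_a\longrightarrow u^i\qquad\text{in }C^\infty_{loc}(\dot\Sigma_i).
\end{equation}

\subsection{The necks}

\begin{lemma}\label{thin}
There is $R$ such that, for large $k$, the part $\{r\ge R\}$ of each neck of $u_k$ satisfies the hypothesis of Proposition \ref{decay}.
\end{lemma}
\begin{proof}
Let $P$ be the period belonging to the neck. By Stokes' theorem, $\int_{\{s\}\times S^1}u_k^*\lambda_\dt$ is nondecreasing in $s$. By \eqref{local}, its value at distance $R$ from a core tends to $P$ as first $k\to\infty$ and then $R\to\infty$. Its limit at an outer puncture is $P+O(\dt)$.

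Consider a subsequence and points $s_k$ with $r(s_k)\to\infty$. By the above, the maps $u_k(s_k+\cdot,\cdot)$ have actions tending to $P$ and $d\lambda_\dt$-areas tending to zero on compact sets. Their Hofer energies are bounded in terms of the positive asymptotics. Recall that a finite energy plane of zero $d\lambda$-area is constant, and that a nonconstant finite energy cylinder of zero $d\lambda$-area is a trivial cylinder \cite{Hof}, \cite[Lecture 9]{Wen16}. The first fact excludes bubbling, so the derivatives of our maps are locally bounded. By the second, a subsequence converges in $C^\infty_{loc}$, after translation, to a trivial cylinder over an orbit of period $P$.

It follows that, given $\ep>0$, for large $R$ and $k$ the map $u_k$ is $\ep$-close in $C^1$ to such a cylinder on each annulus of length one in $\{r\ge R\}$. The orbits of period $P$ fill finitely many disjoint tori, so for small $\ep$ the torus cannot change along the neck. By \eqref{local} it is the torus of the adjacent ends.
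\end{proof}

\subsection{Finding the parameters and the vector field}

\begin{proof}[Proof of Theorem \ref{main}, part (3)]
\textbf{Step 1: the parameters.} Lemma \ref{thin} and Proposition \ref{decay} give a gradient cylinder $v$ on each neck, with
\begin{equation}\label{close}
|\nabla^m(u_k-v)|\le C_me^{-3\sigma r}\quad\text{for }r\ge R+3,\qquad \Pi(u_k-v)(s_*)=0\ \text{ on compact necks}.
\end{equation}
Define $c_\nu$ by writing $v=v_{\dt,c_\nu}+\dt^{-1}H_\nu\p_a$ in the coordinates of the end $\nu$. Compare \eqref{close}, \eqref{local} and \eqref{tail} on a fixed circle $\{s\}\times S^1$. This gives $\limsup_k|c_\nu-c^0_\nu|\le Ce^{-3\sigma|s|}$ for every large $|s|$, so $c_\nu\to c^0_\nu$.

At a fixed positive end, $u_k$ is asymptotic to the minimum of $f$, and hence so is $v$. Since the minimum repels, $x_\nu=x^0_\nu$. The same argument applies at a fixed negative end.

On an edge, \eqref{agree} holds by the definition of the $c_\nu$. The angles $\theta_e,\vt_\ue,\vt_\oee$ tend to zero, so \eqref{match} holds exactly. In particular $x_\oee=\phi^{\tau_e}(x_\ue)$. Both positions converge to noncritical points on one flow line of $f$, and on such a line the endpoints determine the flow time continuously. Therefore $\tau_e\to H^0_\oee-H^0_\ue$. The last equation of \eqref{match} now gives $H_\oee-H_\ue\to H^0_\oee-H^0_\ue$. The graph is connected and $H_n=0$, so $H_i\to H_i^0$ for all $i$.

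We have thus found parameters $p_k\to p^0$ for which the surface and the gradient cylinders of Section \ref{gluing} are the domain of $u_k$ and the cylinders $v$.

\textbf{Step 2: the vector field.} Write $u_k\circ\psi_{p_k}=\exp_{U_{p_k}}\eta_k$, where on $\{r\ge1\}$ we take $\eta_k=(u_k-v)\circ\psi_{p_k}-\rho$. By \eqref{local} and Step 1, $\eta_k\to0$ with all derivatives on each $K_{R'}$.

The field $\eta_k$ satisfies \eqref{marks} by the choice of the marked points and of the $H_i$. It satisfies $\Pi\eta_k(s_*)=0$, because $\psi_{p_k}$ maps middle circles to middle circles by rotations and $\rho$ vanishes there.

Since $\kappa\ge\frac23$, we have $r\circ\psi_{p_k}\ge\frac23r$. So \eqref{close} and \eqref{tail} give $|\nabla^m\eta_k|\le C_me^{-2\sigma r}$. The weighted norm of $\eta_k$ outside $K_{R'}$ is therefore $O(e^{-\sigma R'})$, uniformly in $k$. It follows that $\eta_k\in\cX_{\dt_k}$ and $\|\eta_k\|\to0$.

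For large $k$, then, $(p_k,\eta_k)$ is a zero of $\cF_{\dt_k}$ in $\mathcal B_{\dt_k}$. By Proposition \ref{zero} it equals $(p_{\dt_k},\eta_{\dt_k})$, and so $u_k\circ\psi_{p_k}=u_{\dt_k}$.
\end{proof}

\end{document}
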